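\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,fullpage,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{keylemma}{Key Lemma}
\newtheorem*{counting}{Counting Formula}
\newtheorem*{maintheo}{Main Theorem}
\theoremstyle{remark}
\newtheorem{exam}[prop]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\partn}[1]{\smallskip\noindent\textbf{#1.}}
\DeclareMathOperator{\supp}{supp}
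\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Divisibility across gaps for toral polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textsc{Lind} and \textsc{Schmidt} proved that if an atoral \textsc{Laurent} polynomial divides the sum of two polynomials with bounded integer coefficients and distant supports, then it divides both summands. They left open whether atorality is needed. We show that this property fails for every toral polynomial, in any number of variables, so that it characterizes atorality. We also determine how fast the gaps in the counterexamples can grow in one variable, and we classify the modules that have the property. The failure comes from a logarithmic correction to the boundary term of the entropy.
\end{abstract}

\maketitle

\section{Introduction}

Actions of~$\Z^d$ by automorphisms of compact abelian groups can be studied through commutative algebra~\cite{Sch95}. The basic examples are the principal actions, each of which is determined by one \textsc{Laurent} polynomial~$f$ with integer coefficients. The entropy of such an action is the logarithmic \textsc{Mahler} measure of~$f$~\cite{LSW90}, and the action is expansive exactly when~$f$ has no zero on the unit torus. In the expansive case, homoclinic points with fast decay allow one to modify an orbit in one region while barely affecting it far away~\cite{LS99}. \textsc{Lind}, \textsc{Schmidt}, and \textsc{Verbitskiy} showed that summable homoclinic points survive as long as the zeros on the unit torus form a set of codimension at least two~\cite{LSV13}. Such polynomials are called atoral.

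Using these points, \textsc{Lind} and \textsc{Schmidt} obtained a purely algebraic statement~\cite{LS24}. If an atoral polynomial divides~$p+q$, where~$p$ and~$q$ have bounded coefficients and sufficiently distant supports, then it divides~$p$ and~$q$. The distance needed does not depend on the size or shape of the supports. Nothing in this statement refers to the unit torus, and they left open whether it holds without atorality. It obviously fails for~$u-1$, which divides~$1-u^M$ for every~$M$. The question concerns polynomials with positive entropy, such as the minimal polynomial of a \textsc{Salem} number.

Here we answer this question: The statement fails for every polynomial that is not atoral (Theorems~\ref{t:gap} and~\ref{t:log}). In one variable, we compute the size of the largest gap in a counterexample up to a bounded error (Theorem~\ref{t:sharp}). We then extend the characterization to arbitrary modules (Theorem~\ref{t:modules}).

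\subsection{The gap property}
\label{ss:gap}

Fix an integer~$d\ge1$ and put $R_d\coloneqq\Z[u_1^{\pm1},\dots,u_d^{\pm1}]$. For $p=\sum_{n\in\Z^d}p_nu^n$ in~$R_d$, denote by~$\supp(p)$ the set of~$n$ such that~$p_n\neq0$, and by~$\|p\|_1$, $\|p\|_2$, and~$\|p\|_\infty$ the norms of its array of coefficients. Distances in~$\Z^d$ refer to the maximum norm. For each integer~$L\ge1$, put $\Lambda_L\coloneqq\{0,\dots,L-1\}^d$.

Let~$\bS$ be the unit circle in~$\C$. Integrals over powers of~$\bS$ are taken with respect to the \textsc{Haar} probability measure, and~$\bS^0$ is a point. For a nonzero~$f$ in~$R_d$, put
\[
\UU(f)\coloneqq\{z\in\bS^d\colon f(z)=0\}
\quad\text{and}\quad
\mm(f)\coloneqq\int_{\bS^d}\log|f(z)|\dd z .
\]
We call~$f$ \emph{toral} if the real algebraic set~$\UU(f)$ has dimension~$d-1$, and \emph{atoral} otherwise. When~$d=1$, toral means that~$f$ has a root on~$\bS$.

We say that~$f$ has the \emph{gap property} if for every~$H\ge1$ there is~$M\ge1$ such that, for all~$p$ and~$q$ in~$R_d$, the conditions
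\begin{equation}
\label{e:gap}
\|p\|_\infty\le H,\quad \|q\|_\infty\le H,\quad \dist(\supp(p),\supp(q))\ge M,\quad\text{and}\quad f\mid p+q
\end{equation}
imply~$f\mid p$.

\begin{theo}
\label{t:gap}
A nonzero element of~$R_d$ has the gap property if and only if it is atoral.
\end{theo}

The sufficiency of atorality is due to \textsc{Lind} and \textsc{Schmidt}. The necessity follows from the next result. For~$i$ in~$\{1,\dots,d\}$, let~$\kappa_i(f)$ be the measure of the image of~$\UU(f)$ under the projection $\bS^d\to\bS^{d-1}$ that forgets the $i$-th coordinate.

\begin{theo}
\label{t:log}
Let~$f$ in~$R_d$ be toral. Then there is~$i$ such that~$\kappa_i(f)>0$. For each such~$i$, each~$c>0$ satisfying $2c\,\mm(f)<\kappa_i(f)$, and each sufficiently large~$L$, there are~$p$ and~$q$ in~$R_d$ supported in~$\Lambda_L$ such that the following hold.
\begin{enumerate}
\item[1.] $\|p\|_\infty\le\|f\|_1$ and $\|q\|_\infty\le\|f\|_1$;
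\item[2.] For all~$n$ in~$\supp(p)$ and~$n'$ in~$\supp(q)$, we have $n'_i-n_i\ge c\log L$;
\item[3.] $f$ divides~$p+q$, but divides neither~$p$ nor~$q$.
\end{enumerate}
\end{theo}

Thus the gap property already fails for supports lying on opposite sides of a slab.

\begin{exam}
For an integer~$b\ge3$, put $f_b\coloneqq b-u_1-u_1^{-1}-u_2-u_2^{-1}$. The set~$\UU(f_b)$ is empty for~$b\ge5$ and is a point for~$b=4$, so these polynomials have the gap property. The set~$\UU(f_3)$ is a closed curve, and~$\kappa_2(f_3)=1/3$. Hence~$f_3$ admits counterexamples with arbitrarily wide gaps and coefficients in~$\{-7,\dots,7\}$.
\end{exam}

In one variable the logarithm is the correct order, and we can identify the constant.

\begin{theo}
\label{t:sharp}
Let~$f$ in~$\Z[u]$ be irreducible and nonconstant, with~$\mm(f)>0$, and let~$r$ be the number of its roots on~$\bS$. Fix an integer~$H\ge\|f\|_1$. For~$L>\deg f$, let~$G(L)$ be the largest value of
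\[
\min\supp(q)-\max\supp(p)
\]
over all~$p$ and~$q$ in~$\Z[u]$ of degree less than~$L$, with coefficients of modulus at most~$H$, such that $f\mid p+q$ and~$f\nmid p$. Then, as~$L\to+\infty$,
\[
G(L)=\frac{r}{\mm(f)}\log L+O(1).
\]
\end{theo}

For instance, if~$f$ is the minimal polynomial of a \textsc{Salem} number~$\tau$ of degree~$k$, then the constant is $(k-2)/\log\tau$. Some lower bound on~$H$ is necessary: The toral polynomial $5u^2-6u+5$ has no nonzero multiple with all coefficients of modulus at most~$4$.

\subsection{Modules and \textsc{Haar} measures}

Algebraic $\Z^d$-actions correspond by duality to $R_d$-modules. We say that an $R_d$-module~$\cM$ has the \emph{gap property} if for every finite subset~$E$ of~$\cM$ there is~$M\ge1$ such that the following holds. For all finite subsets~$A$ and~$B$ of~$\Z^d$ at distance at least~$M$, and every family $(e_n)_{n\in A\cup B}$ in~$E$,
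\[
\sum_{n\in A\cup B}u^ne_n=0\quad\text{implies}\quad\sum_{n\in A}u^ne_n=0 .
\]
For~$\cM=R_d/fR_d$, lifting the elements of~$E$ to~$R_d$ shows that this is equivalent to the gap property of~$f$.

\begin{theo}
\label{t:modules}
An $R_d$-module has the gap property if and only if each of its associated prime ideals is either zero or generated by an atoral polynomial.
\end{theo}

Theorem~\ref{t:gap} also has a probabilistic form. Put~$\T\coloneqq\R/\Z$, and let~$X_f\subseteq\T^{\Z^d}$ be the annihilator of~$fR_d$. Let~$x$ be a random point of~$X_f$ distributed according to the \textsc{Haar} measure. Given an integer~$H\ge1$, let~$\eta^H$ be an independent field of i.i.d.\ variables in~$\T$, whose density is the \textsc{Fej\'er} kernel with \textsc{Fourier} coefficients $\max\{0,1-|j|/(H+1)\}$. A random field is \emph{finitely dependent} if, for some~$M$, its restrictions to any two sets at distance at least~$M$ are independent.

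\begin{coro}
\label{c:dependent}
If~$f$ is atoral, then~$x+\eta^H$ is finitely dependent for every~$H$. If~$f$ is toral, then~$x+\eta^H$ is not finitely dependent for any~$H\ge\|f\|_1$.
\end{coro}

\subsection{The Key Lemma and the boundary term of the entropy}
\label{ss:key}

We obtain the counterexamples by counting. For a finite subset~$\Lambda$ of~$\Z^d$ and an integer~$H\ge1$, let~$N(\Lambda,H)$ be the number of classes modulo~$f$ of those~$p$ in~$R_d$ that satisfy $\supp(p)\subseteq\Lambda$ and~$\|p\|_\infty\le H$. Recall that~$f$ is \emph{primitive} if its coefficients have greatest common divisor~$1$. The leading term of $\log N(\Lambda_L,H)$ is given by the entropy. The next term detects atorality.

\begin{coro}
\label{c:boundary}
Let~$f$ in~$R_d$ be primitive, let~$H\ge\|f\|_1$, and put
\[
\Delta(L)\coloneqq\log N(\Lambda_L,H)-\mm(f)L^d .
\]
There is~$C>1$ such that the following hold for every sufficiently large~$L$.
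\begin{enumerate}
\item[1.] If~$f$ is atoral, then $|\Delta(L)|\le CL^{d-1}$;
\item[2.] If~$f$ is toral, then $C^{-1}L^{d-1}\log L\le\Delta(L)\le CL^{d-1}\log L$.
\end{enumerate}
\end{coro}

Suppose~$f$ is toral, and cut a cube of side~$L$ into~$K$ layers separated by gaps of width~$M$. Each gap lowers the logarithm of the count by about $\mm(f)ML^{d-1}$. On the other hand, each layer contributes its own boundary term of order~$L^{d-1}\log L$. When~$K$ is large and~$M/\log L$ is small, the layers together carry more classes than the whole cube, so there is a relation among them.

The logarithm comes from the following inequality. For a finite subset~$\Omega$ of~$\Z^d$, let~$D(\Omega)$ be the \textsc{Gram} determinant of the family~$(u^nf)_{n\in\Omega}$ in~$L^2(\bS^d)$. This is the \textsc{Toeplitz} determinant of symbol~$|f|^2$.

\begin{keylemma}
Let~$f$ in~$R_d$ be nonzero. Let~$k\ge1$ be an integer that is at least the difference between the largest and the smallest exponent of~$u_d$ in~$f$. For every nonempty finite subset~$Q$ of~$\Z^{d-1}$ and every integer~$n\ge1$, we have
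\[
\log D\bigl(Q\times\{0,\dots,n-1\}\bigr)\ge|Q|\left(2n\,\mm(f)+\kappa_d(f)\log\left(1+\frac nk\right)\right).
\]
\end{keylemma}

\subsection{Notes and references}

The term atoral comes from~\cite{AMS06}. For irreducible integer polynomials, its equivalence with the condition on~$\dim\UU(f)$ is in~\cite{LSV13}, where it is also shown that toral polynomials have no nonzero summable homoclinic points. So the proof in~\cite{LS24} cannot be extended to them, but this alone does not contradict its conclusion. \textsc{Lind} and \textsc{Schmidt} also study lacunary independence and exponential recurrence. We make no claim about these properties in the toral case.

Gap theorems in which the gap is allowed to grow are used in the factorization of lacunary polynomials; see \textsc{Lenstra}~\cite{Len99} for one variable and \textsc{Avenda\~no}, \textsc{Krick}, and \textsc{Sombra}~\cite{AKS07} for two. For a fixed divisor and bounded coefficients, the gaps required there are logarithmic in the number of terms. Theorem~\ref{t:log} shows that this dependence cannot be removed for any toral divisor. The upper bound in Theorem~\ref{t:sharp} is \textsc{Lenstra}'s argument with the product formula, applied so that only the roots on~$\bS$ contribute a factor~$L$. Our contribution there is the lower bound. We do not determine the best constant~$c$ in Theorem~\ref{t:log} for~$d\ge2$.

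Computing entropy by counting sums in the dual module goes back to \textsc{Peters}~\cite{Pet79}. \textsc{Li} and \textsc{Thom}~\cite{LT14} relate such counts to determinants of truncated convolution operators, to leading order and for all amenable groups. We need a comparison that is accurate up to the size of the boundary. It combines \textsc{Blichfeldt}'s averaging argument with the duality of minors familiar from \textsc{Siegel}'s lemma~\cite{BV83}.

In one variable, it is classical that zeros of the symbol produce logarithmic corrections to \textsc{Toeplitz} determinants~\cite{FH68,Wid73}. Terms of order~$L^{d-1}\log L$ also occur in the entanglement entropy of fermions with a \textsc{Fermi} surface~\cite{GK06}. We use none of these asymptotic results, since the Key Lemma has a short direct proof by \textsc{Szeg\H{o}}'s method of prediction errors.

\subsection{About the proofs and the organization}

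In \S\ref{s:prelim} we collect facts about \textsc{Mahler} measures and multiplication matrices, and recall the proof of the gap property in the atoral case. In \S\ref{s:key} we prove the Key Lemma and an upper bound of the same order. In \S\ref{s:counting} we prove the Counting Formula, which compares~$N(\Lambda,H)$ with a sum of minors. We apply it to produce relations across gaps and to obtain precise estimates in one variable.

The Main Theorem, in \S\ref{s:main}, combines the results of \S\ref{s:key} with the Counting Formula. Theorem~\ref{t:log} follows from it and Lemma~\ref{l:stack}, and Theorem~\ref{t:gap} follows from Theorem~\ref{t:log} and Proposition~\ref{p:atoral}. Theorem~\ref{t:modules} and the two corollaries rely on Theorems~\ref{t:gap} and~\ref{t:log} and on the Main Theorem. The proof of Theorem~\ref{t:sharp} uses only the results of \S\ref{s:counting} and the product formula.

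\section{Preliminaries}
\label{s:prelim}

Throughout, $f$ is a nonzero element of~$R_d$. Multiplying~$f$ by a monomial changes none of the quantities we study. So we assume that~$f$ is a polynomial that is not divisible by any~$u_i$ in $\Z[u_1,\dots,u_d]$, and we denote by~$k_i$ its degree in~$u_i$. We write the points of~$\bS^d$ as~$(z',z)$, with~$z'$ in~$\bS^{d-1}$ and~$z$ in~$\bS$.

\subsection{\textsc{Mahler} measure and zeros on the torus}

For a nonzero complex polynomial $h(z)=a\prod_j(z-\lambda_j)$, put
\[
\MM(h)\coloneqq\exp\int_\bS\log|h(z)|\dd z=|a|\prod_j\max\{1,|\lambda_j|\}.
\]
This quantity is multiplicative and is at least~$|a|$. By induction on~$d$, the last fact gives~$\mm(f)\ge0$.

\begin{lemm}
\label{l:integrable}
There is~$b>0$ such that~$|f|^{-b}$ is integrable on~$\bS^d$. In particular, $\log|f|$ is integrable and~$\UU(f)$ has measure zero.
\end{lemm}

\begin{proof}
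We use induction on~$d$, the case of constants being clear. Let~$a(z')$ be the coefficient of~$z^{k_d}$ in~$f(z',z)$. If~$a(z')\neq0$, then factoring~$f(z',\cdot)$ and applying \textsc{H\"older}'s inequality gives
\[
\int_\bS|f(z',z)|^{-b}\dd z\le|a(z')|^{-b}\sup_{\lambda\in\C}\int_\bS|z-\lambda|^{-bk_d}\dd z .
\]
The supremum is finite when~$bk_d<1$, and the induction hypothesis applies to~$a$.
\end{proof}

\begin{lemm}
\label{l:kappa}
If~$f$ is toral, then~$\kappa_i(f)>0$ for some~$i$.
\end{lemm}

\begin{proof}
For~$d=1$ we have~$\kappa_1(f)=1$. For~$d\ge2$, the real algebraic set~$\UU(f)$ contains a smooth hypersurface of~$\bS^d$. At any point of this hypersurface, some coordinate direction is transverse to it. The projection along that direction has an image with nonempty interior.
\end{proof}

\subsection{Boxes and multiplication matrices}
\label{ss:boxes}

A \emph{box} is a set $\Lambda=\prod_{i=1}^d\{0,\dots,L_i-1\}$ with~$L_i>k_i$ for every~$i$. Put
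\[
\Lambda^\circ\coloneqq\prod_{i=1}^d\{0,\dots,L_i-k_i-1\}
\quad\text{and}\quad
s(\Lambda)\coloneqq|\Lambda|-|\Lambda^\circ| .
\]
Note that $s(\Lambda_L)=O(L^{d-1})$. We identify~$\R^\Lambda$ with the space of real polynomials supported in~$\Lambda$, and similarly for~$\Z^\Lambda$ and~$\C^\Lambda$.

In each variable, the largest and the smallest exponents add under multiplication. So, for a \textsc{Laurent} polynomial~$y$, the product~$fy$ is supported in~$\Lambda$ if and only if~$y$ is supported in~$\Lambda^\circ$. Let $T\colon\R^{\Lambda^\circ}\to\R^\Lambda$ be the matrix of~$y\mapsto fy$. It is injective, has integer entries, and satisfies $\det(T^{\mathsf t}T)=D(\Lambda^\circ)$.

Denote by~$Z(\Lambda)$ the sum of the absolute values of the maximal minors of~$T$. There are at most~$|\Lambda|^{s(\Lambda)}$ such minors, and the sum of their squares is~$D(\Lambda^\circ)$ by the \textsc{Cauchy--Binet} formula. Therefore
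\begin{equation}
\label{e:ZD}
D(\Lambda^\circ)^{1/2}\le Z(\Lambda)\le|\Lambda|^{s(\Lambda)/2}D(\Lambda^\circ)^{1/2}.
\end{equation}

\subsection{The atoral case}

The next proposition is the theorem of \textsc{Lind} and \textsc{Schmidt}~\cite{LS24}. We recall the argument in a form that allows for repeated and constant factors.

It relies on \cite[Theorem~3.2]{LSV13}: If~$f$ is irreducible and atoral, then~$X_f$ contains a nonzero summable homoclinic point. Lift this point to~$\ell^1(\Z^d,\R)$ and reflect it through the origin. This gives~$w$ in~$\ell^1(\Z^d,\R)$, not integer-valued, such that the convolution~$fw$ is in~$R_d$. Since~$\UU(f)$ has measure zero, convolution by~$f$ is injective on~$\ell^1(\Z^d,\R)$. Hence
\begin{equation}
\label{e:homoclinic}
fw\in R_d\setminus fR_d .
\end{equation}
When~$f$ is a prime number, we can simply take~$w=1/f$.

\begin{prop}[\textsc{Lind--Schmidt}]
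\label{p:atoral}
Every atoral polynomial has the gap property.
\end{prop}

\begin{proof}
Every factor of an atoral polynomial is atoral. By unique factorization, we can assume that~$f$ is a power of an irreducible atoral polynomial. Raising~\eqref{e:homoclinic} to this power, we obtain~$w$ in~$\ell^1(\Z^d,\R)$ such that~$g\coloneqq fw$ is in~$R_d$ and is coprime to~$f$. Given~$H$, choose~$M$ such that
\[
H\sum_{|n|\ge M/2}|w_n|<\frac1{\|f\|_1}.
\]

Let~$p$ and~$q$ satisfy~\eqref{e:gap}, and write~$p+q=fy$, so that~$wp+wq=gy$. Each~$n$ in~$\Z^d$ is at distance at least~$M/2$ from~$\supp(p)$ or from~$\supp(q)$. Put~$a_n\coloneqq0$ in the first case, and $a_n\coloneqq(gy)_n$ otherwise. Then~$a$ is in~$R_d$ and $\|wp-a\|_\infty<1/\|f\|_1$. So the integer polynomial $gp-fa=f(wp-a)$ has all its coefficients of modulus less than~$1$, and therefore vanishes. Thus~$f\mid gp$, and hence~$f\mid p$.
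\end{proof}

\section{The Key Lemma}
\label{s:key}

\subsection{Proof of the Key Lemma}

A root on the circle yields the following improvement of the inequality $\|h\|_2\ge\MM(h)$.

\begin{lemm}
\label{l:root}
Let~$h$ be a nonzero complex polynomial of degree at most~$j$. Then $\|h\|_2\ge\MM(h)$. If~$h$ has a root on~$\bS$, then $\|h\|_2^2\ge(1+1/j)\MM(h)^2$.
\end{lemm}

\begin{proof}
For each root~$\lambda$ with~$|\lambda|>1$, replace the factor~$z-\lambda$ by~$1-\overline\lambda z$. This does not change~$|h|$ on~$\bS$. So we can assume that the leading coefficient of~$h$ has modulus~$\MM(h)$, which gives the first assertion.

If~$h$ vanishes at a point of~$\bS$, then the modulus of its leading coefficient is at most the sum of the moduli of the others. There are at most~$j$ of these, so the sum of their squared moduli is at least~$\MM(h)^2/j$.
\end{proof}

\begin{proof}[Proof of the Key Lemma]
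Let~$E\subseteq\bS^{d-1}$ be the projection of~$\UU(f)$, which is a compact set of measure~$\kappa_d(f)$. Let~$V$ be the span of the monomials in~$z'$ with exponents in~$Q$, viewed as a subspace of~$L^2(\bS^{d-1})$. For~$t$ in~$\{0,\dots,n-1\}$, define a positive definite \textsc{Hermitian} form on~$V$ by
\[
F_t(\phi)\coloneqq\min_{\phi_0,\dots,\phi_{t-1}\in V}\int_{\bS^{d-1}}\int_\bS\Bigl|f(z',z)\Bigl(\phi(z')z^t+\sum_{j<t}\phi_j(z')z^j\Bigr)\Bigr|^2\dd z\dd z'.
\]
Split the \textsc{Gram} matrix into blocks according to the exponent of~$z$. The forms~$F_t$ are its successive \textsc{Schur} complements, so
\begin{equation}
\label{e:schur}
D\bigl(Q\times\{0,\dots,n-1\}\bigr)=\prod_{t=0}^{n-1}\det F_t .
\end{equation}

For almost every~$z'$, the polynomial~$f(z',\cdot)$ is nonzero, and we can put
\[
w_t(z')\coloneqq\MM(f(z',\cdot))^2\left(1+\frac{\mathbf 1_E(z')}{t+k}\right).
\]
Fix such a~$z'$ with~$\phi(z')\neq0$. The polynomial in~$z$ that appears in the definition of~$F_t$ has degree at most~$t+k$. Its \textsc{Mahler} measure is at least $\MM(f(z',\cdot))|\phi(z')|$, and it has a root on~$\bS$ if~$z'$ is in~$E$. Lemma~\ref{l:root} thus gives
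\[
F_t(\phi)\ge\int|\phi|^2w_t\dd z'.
\]

Let~$(\psi_i)$ be an orthonormal basis of~$V$ that diagonalizes~$F_t$. The function~$\sum_i|\psi_i|^2$ does not depend on the orthonormal basis. Computing it with the monomials, we see that it equals~$|Q|$ everywhere. Each~$|\psi_i|^2$ is a probability density, so \textsc{Jensen}'s inequality yields
\begin{align*}
\log\det F_t=\sum_i\log F_t(\psi_i)
&\ge\sum_i\int|\psi_i|^2\log w_t\dd z'\\
&=|Q|\left(2\,\mm(f)+\kappa_d(f)\log\left(1+\frac1{t+k}\right)\right).
\end{align*}
The last equality uses Lemma~\ref{l:integrable} and \textsc{Fubini}'s theorem. The Key Lemma now follows from~\eqref{e:schur} and the identity $\prod_{t=0}^{n-1}\bigl(1+\frac1{t+k}\bigr)=1+\frac nk$.
\end{proof}

\subsection{An upper bound of the same order}

\begin{prop}
\label{p:upper}
As~$L\to+\infty$, we have
\[
\log D(\Lambda_L^\circ)\le2\,\mm(f)L^d+O(L^{d-1}\log L).
\]
\end{prop}

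\begin{proof}
Let~$\delta$ be in~$(0,1)$, and let~$\Gamma$ be the group of~$\zeta$ in~$\bS^d$ whose coordinates are $L$-th roots of unity. For~$\omega$ in~$\bS^d$, consider the \textsc{Hermitian} form on~$\C^{\Lambda_L}$ given by
\[
C_\omega(y)\coloneqq L^{-d}\sum_{\zeta\in\Gamma}\bigl(|f(\omega\zeta)|^2+\delta\bigr)|y(\omega\zeta)|^2 .
\]
The map $y\mapsto(L^{-d/2}y(\omega\zeta))_{\zeta\in\Gamma}$ is unitary. Hence $C_\omega(y)\ge\delta\|y\|_2^2$ and
\[
\det C_\omega=\prod_{\zeta\in\Gamma}\bigl(|f(\omega\zeta)|^2+\delta\bigr).
\]

If~$y$ is supported in~$\Lambda_L^\circ$, then~$fy$ is supported in~$\Lambda_L$, so $C_\omega(y)=\|fy\|_2^2+\delta\|y\|_2^2$. Thus the block of~$C_\omega$ indexed by~$\Lambda_L^\circ$ has determinant at least~$D(\Lambda_L^\circ)$. The \textsc{Schur} complement of this block is at least~$\delta$ times the identity, so
\[
\det C_\omega\ge\delta^{s(\Lambda_L)}D(\Lambda_L^\circ).
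\]
Taking logarithms and integrating over~$\omega$, we obtain
\[
\log D(\Lambda_L^\circ)\le L^d\int\log(|f|^2+\delta)+s(\Lambda_L)\log\frac1\delta .
\]

By Lemma~\ref{l:integrable}, there is~$a$ in~$(0,1]$ such that~$|f|^{-2a}$ is integrable. Since $\log(1+x)\le x^a/a$ for~$x\ge0$, the integral above is at most $2\,\mm(f)+O(\delta^a)$. We conclude by taking~$\delta=L^{-1/a}$.
\end{proof}

\section{The Counting Formula and applications}
\label{s:counting}

In this section~$f$ is primitive. A \emph{reduced family} in a box~$\Lambda$ is a subset~$\cA$ of~$\Z^\Lambda$ containing~$0$, whose elements are pairwise incongruent modulo~$f$, and such that
\[
\|a-a'\|_\infty\le\|f\|_1\quad\text{for all $a$ and $a'$ in $\cA$.}
\]
In particular, $|\cA|\le N(\Lambda,\|f\|_1)$.

\subsection{Counting Formula}

\begin{counting}
For every box~$\Lambda$, the following hold.
\begin{enumerate}
\item[1.] There is a reduced family~$\cA$ in~$\Lambda$ such that $|\cA|\ge Z(\Lambda)$;
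\item[2.] For every integer~$H\ge1$, we have $N(\Lambda,H)\le(2H+1)^{s(\Lambda)}Z(\Lambda)$.
\end{enumerate}
\end{counting}

\begin{proof}
Put~$s\coloneqq s(\Lambda)$. Since~$f$ is primitive, \textsc{Gauss}'s lemma shows that $\Z^\Lambda/T\Z^{\Lambda^\circ}$ is torsion-free. It is therefore free of rank~$s$, and there is an integer matrix $B\colon\Z^\Lambda\to\Z^s$ that is onto and has kernel~$T\Z^{\Lambda^\circ}$. Its kernel in~$\R^\Lambda$ is~$T\R^{\Lambda^\circ}$. By \S\ref{ss:boxes}, two elements of~$\Z^\Lambda$ are congruent modulo~$f$ exactly when they have the same image under~$B$.

For a subset~$S$ of~$\Lambda$ with~$s$ elements, let~$B_S$ be formed by the columns of~$B$ in~$S$. Let~$T_{\Lambda\setminus S}$ be formed by the rows of~$T$ outside~$S$. The cokernels of both square matrices are isomorphic to $\Z^\Lambda/(\Z^S+T\Z^{\Lambda^\circ})$, so
\begin{equation}
\label{e:minors}
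|\det B_S|=|\det T_{\Lambda\setminus S}| .
\end{equation}
The volume of the zonotope~$B([0,1]^\Lambda)$ is $\sum_S|\det B_S|$; see~\cite{She74}. By~\eqref{e:minors}, this volume is~$Z(\Lambda)$.

\partn{1} The convex set~$B([0,1)^\Lambda)$ also has volume~$Z(\Lambda)$. This is the mean number of integer points in its translates. So there is~$v$ in~$\R^\Lambda$ such that $B(v+[0,1)^\Lambda)$ contains at least~$Z(\Lambda)$ points of~$\Z^s$.

For each such point~$\xi$, choose~$p$ in~$\Z^\Lambda$ and~$x$ in~$[0,1)^\Lambda$ with $Bp=B(v+x)=\xi$. Then $p-v-x=Ty$ for some~$y$ in~$\R^{\Lambda^\circ}$. Write $y=y_0+\eta$, with~$y_0$ in~$\Z^{\Lambda^\circ}$ and~$\eta$ in~$[0,1)^{\Lambda^\circ}$, and put
\[
a_\xi\coloneqq p-Ty_0=v+x+T\eta .
\]
This is an integer vector satisfying~$Ba_\xi=\xi$. Each coefficient of a difference $a_\xi-a_{\xi'}$ is an integer of modulus strictly less than~$1+\|f\|_1$, and so is at most~$\|f\|_1$ in modulus. Subtracting one of the~$a_\xi$ from all of them gives the desired family.

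\partn{2} Rounding coordinates shows that the translates of $B([-\frac12,\frac12]^\Lambda)$ by~$\Z^s$ cover~$\R^s$. So this set contains a measurable fundamental domain~$F$ for~$\Z^s$. Choose one representative~$p$ with~$\|p\|_\infty\le H$ for each class counted by~$N(\Lambda,H)$. The sets~$Bp+F$ are pairwise disjoint and have volume~$1$. They lie in $B([-H-\frac12,H+\frac12]^\Lambda)$, whose volume is $(2H+1)^sZ(\Lambda)$.
\end{proof}

\subsection{Relations across gaps}

\begin{lemm}
\label{l:stack}
Let~$K$, $L$, $\ell$, and~$M$ be positive integers with $K\ell+(K-1)M\le L$. Let~$\cA$ be a reduced family in the box $\{0,\dots,L-1\}^{d-1}\times\{0,\dots,\ell-1\}$, and suppose
\[
|\cA|^K>N(\Lambda_L,\|f\|_1).
\]
Then there are~$p$ and~$q$ in~$\Z^{\Lambda_L}$, with coefficients of modulus at most~$\|f\|_1$, such that $f\mid p+q$, $f\nmid p$, and~$f\nmid q$. Moreover, $n_d'-n_d>M$ for all~$n$ in~$\supp(p)$ and~$n'$ in~$\supp(q)$.
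\end{lemm}

\begin{proof}
To each $(a_0,\dots,a_{K-1})$ in~$\cA^K$ associate the polynomial $\sum_ju_d^{j(\ell+M)}a_j$. Its summands have disjoint supports in~$\Lambda_L$, so its coefficients have modulus at most~$\|f\|_1$. By hypothesis, two distinct tuples~$(a_j)$ and~$(a_j')$ give congruent polynomials.

Let~$i$ be the least index such that~$a_i\neq a_i'$, and put
\[
p\coloneqq u_d^{i(\ell+M)}(a_i-a_i')
\quad\text{and}\quad
q\coloneqq\sum_{j>i}u_d^{j(\ell+M)}(a_j-a_j').
\]
Then~$f\mid p+q$. Since~$\cA$ is reduced, $f\nmid p$, and hence~$f\nmid q$. The assertions about the coefficients and the supports hold by construction.
\end{proof}

\subsection{One variable}

We write~$\asymp$ for equality up to a factor bounded away from~$0$ and~$+\infty$ as~$L\to+\infty$.

\begin{prop}
\label{p:one}
Let~$d=1$, and suppose that~$f$ is nonconstant and has simple roots, exactly~$r$ of which lie on~$\bS$. Then $Z(\Lambda_L)\asymp L^r\exp(\mm(f)L)$.
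\end{prop}

\begin{proof}
Write $f=a\prod_{i=1}^k(u-\lambda_i)$ and put $\Pi\coloneqq\prod_i\max\{1,|\lambda_i|\}$, so that $\exp(\mm(f))=|a|\Pi$. Consider the $k\times L$ matrix $V\coloneqq(\lambda_i^j)$, where~$0\le j<L$. It has the same kernel in~$\C^{\Lambda_L}$ as the matrix~$B$ in the proof of the Counting Formula, so their maximal minors are proportional.

For $S_0\coloneqq\{0,\dots,k-1\}$, the matrix~$T_{\Lambda_L\setminus S_0}$ is triangular with diagonal entries~$a$. Thus~\eqref{e:minors} gives
\[
Z(\Lambda_L)=\frac{|a|^{L-k}}{|\det V_{S_0}|}\sum_S|\det V_S| .
\]
The denominator is nonzero and independent of~$L$, so it suffices to prove $\sum_S|\det V_S|\asymp L^r\Pi^L$. Expanding the determinants gives
\[
\sum_S|\det V_S|\le\prod_{i=1}^k\sum_{j=0}^{L-1}|\lambda_i|^j=O(L^r\Pi^L)
\quad\text{and}\quad
\max_S|\det V_S|\le k!\,\Pi^L .
\]

To obtain the lower bound, multiply the $i$-th row of~$V$ by~$1$, by~$L^{-1/2}$, or by~$\lambda_i^{1-L}$, according to whether~$|\lambda_i|$ is less than, equal to, or greater than~$1$. As~$L\to+\infty$, the \textsc{Gram} matrix of the new rows converges to a block diagonal matrix. The block corresponding to the roots on~$\bS$ is the identity. The other two blocks are the \textsc{Gram} matrices in~$\ell^2$ of the sequences~$(\lambda_i^j)_{j\ge0}$ with~$|\lambda_i|<1$, and of the sequences~$(\lambda_i^{-j})_{j\ge0}$ with~$|\lambda_i|>1$. Both are positive definite, because the roots are distinct. Therefore
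\[
\sum_S|\det V_S|^2=\det(VV^*)\asymp L^r\Pi^{2L}.
\]
Dividing by the bound for $\max_S|\det V_S|$ completes the proof.
\end{proof}

\section{Main Theorem and proof of Theorems~\ref{t:gap}, \ref{t:log}, \ref{t:sharp}, and~\ref{t:modules}}
\label{s:main}

\begin{maintheo}
Let~$f$ be primitive and put $k\coloneqq\max\{1,k_d\}$. The following hold.
\begin{enumerate}
\item[1.] Let~$\Lambda$ be a box, and write $\Lambda^\circ=Q\times\{0,\dots,n-1\}$. There is a reduced family~$\cA$ in~$\Lambda$ such that
\[
\log|\cA|\ge\mm(f)|\Lambda^\circ|+\frac{\kappa_d(f)}2|Q|\log\left(1+\frac nk\right);
\]
\item[2.] For every integer~$H\ge1$ there is~$C>0$ such that, for every sufficiently large~$L$,
\[
\log N(\Lambda_L,H)\le\mm(f)L^d+CL^{d-1}\log L .
\]
\end{enumerate}
\end{maintheo}

\begin{proof}
Item~1 follows from item~1 of the Counting Formula, the first inequality in~\eqref{e:ZD}, and the Key Lemma. Item~2 follows from item~2 of the Counting Formula, the second inequality in~\eqref{e:ZD}, and Proposition~\ref{p:upper}, since $s(\Lambda_L)=O(L^{d-1})$.
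\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{t:log}]
The first assertion is Lemma~\ref{l:kappa}. After permuting the variables, we can assume~$i=d$.

Write~$f=bf_0$, with~$b$ a positive integer and~$f_0$ primitive. Then $\UU(f_0)=\UU(f)$ and $\mm(f_0)\le\mm(f)$. Moreover, if~$p$ and~$q$ satisfy the conclusion for~$f_0$, then~$bp$ and~$bq$ satisfy it for~$f$. So we can assume that~$f$ is primitive.

Let~$C$ be given by item~2 of the Main Theorem with~$H=\|f\|_1$. The number $\varepsilon\coloneqq\kappa_d(f)/2-c\,\mm(f)$ is positive, so we can fix an integer~$K$ with~$K\varepsilon>C$. For large~$L$, put
\[
M\coloneqq\lceil c\log L\rceil,\quad
\ell\coloneqq\lfloor L/K\rfloor-M,\quad\text{and}\quad
\Lambda\coloneqq\{0,\dots,L-1\}^{d-1}\times\{0,\dots,\ell-1\}.
\]
In the notation of item~1 of the Main Theorem, we have
\begin{align*}
|\Lambda^\circ|&=\frac{L^d}K-cL^{d-1}\log L+O(L^{d-1}),\\
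|Q|\log\left(1+\frac nk\right)&=L^{d-1}\log L+O(L^{d-1}).
\end{align*}
Hence there is a reduced family~$\cA$ in~$\Lambda$ such that
\[
K\log|\cA|\ge\mm(f)L^d+K\varepsilon L^{d-1}\log L-O(L^{d-1}).
\]
Since~$K\varepsilon>C$, the right side exceeds $\log N(\Lambda_L,\|f\|_1)$ for every sufficiently large~$L$. Lemma~\ref{l:stack} now provides~$p$ and~$q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
If~$f$ is atoral, we apply Proposition~\ref{p:atoral}. If~$f$ is toral, Theorem~\ref{t:log} shows that no~$M$ works for~$H=\|f\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
The polynomial~$f$ is primitive and has simple roots. Since~$\mm(f)>0$, we also have~$f(0)\neq0$. The pair $p=f(0)$ and $q=f-f(0)$ shows that~$G(L)\ge1$.

\partn{Upper bound} Let~$p$ and~$q$ attain the value~$G\coloneqq G(L)$. Multiplying them by a power of~$u$, we can assume $\max\supp(p)=0$ and~$\min\supp(q)=G$. Let~$\alpha$ be a root of~$f$. The number $\xi\coloneqq p(\alpha)=-q(\alpha)$ is nonzero, because~$f\nmid p$.

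Let~$v$ range over the embeddings of~$\Q(\alpha)$ into~$\C$ and into an algebraic closure of each nonarchimedean completion of~$\Q$. Denote by~$|\cdot|_v$ the corresponding absolute values. The product formula and the expression of the \textsc{Mahler} measure as a height~\cite[Chapter~1]{BG06} give
\[
\prod_v|\xi|_v=1\quad\text{and}\quad\prod_v\min\{1,|\alpha|_v\}=\exp(-\mm(f)).
\]
We estimate~$|\xi|_v$ using~$q$ when~$|\alpha|_v<1$, and using~$p$ otherwise. This yields
\[
|\xi|_v\le C_v\min\{1,|\alpha|_v\}^G .
\]
Here~$C_v=1$ if~$v$ is nonarchimedean, and~$C_v=HL$ for the~$r$ complex embeddings with~$|\alpha|_v=1$. For the remaining complex embeddings, summing a geometric series gives a constant~$C_v$ that depends only on~$f$ and~$H$. Taking the product over~$v$, we obtain $\mm(f)G\le r\log L+O(1)$.

\partn{Lower bound} For~$r=0$ this follows from~$G(L)\ge1$, so suppose~$r\ge1$. Let~$C_0>0$ be a constant to be chosen, and for large~$L$ put
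\[
M\coloneqq\left\lfloor\frac r{\mm(f)}\log L-C_0\right\rfloor
\quad\text{and}\quad
\ell\coloneqq\left\lfloor\frac{L-M}2\right\rfloor .
\]
By the Counting Formula and Proposition~\ref{p:one}, there is a reduced family~$\cA$ in~$\Lambda_\ell$ such that
\[
|\cA|^2\ge c_1L^{2r}\exp(\mm(f)(L-M))
\quad\text{and}\quad
N(\Lambda_L,\|f\|_1)\le c_2L^r\exp(\mm(f)L),
\]
where the positive constants~$c_1$ and~$c_2$ depend only on~$f$. Choose~$C_0$ with $c_1\exp(\mm(f)C_0)>c_2$. Then $|\cA|^2>N(\Lambda_L,\|f\|_1)$, and Lemma~\ref{l:stack} with~$K=2$ gives~$G(L)>M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:modules}]
The gap property passes to submodules and to finite direct sums.

\partn{Necessity} Suppose~$\cM$ has the gap property, and let~$\fp$ be a nonzero associated prime. Then~$R_d/\fp$ embeds in~$\cM$, so it has the gap property. If~$\fp$ is principal, its generator is atoral by Theorem~\ref{t:gap}.

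Suppose~$\fp$ is not principal. Then it contains two irreducible polynomials~$g$ and~$h$ that are not associates. They cannot both be associates of prime numbers, since~$\fp\neq R_d$. So we can assume that~$g$ is primitive.

Let~$M$ be an integer given by the gap property of~$R_d/\fp$ for~$E=\{-1,0,1\}$. Let~$\mathcal P$ be the set of polynomials with coefficients in~$\{0,1\}$ and support in $\Lambda_L\cap M\Z^d$. Its elements are pairwise incongruent modulo~$\fp$. Indeed, if a nonzero difference were in~$\fp$, we could split off one of its monomials and obtain a unit in~$\fp$.

Let~$\cA$ be the reduced family in~$\Lambda_L$ given by the Main Theorem for~$g$, and consider the polynomials~$p+ha$ with~$p$ in~$\mathcal P$ and~$a$ in~$\cA$. If $p+ha\equiv p'+ha'$ modulo~$g$, then~$p-p'$ is in~$\fp$, so~$p=p'$. It follows that~$g\mid a-a'$, so~$a=a'$. Thus these polynomials are pairwise incongruent modulo~$g$. Their coefficients have modulus at most $1+\|h\|_1\|g\|_1$, and their supports lie in a cube of side~$L+O(1)$. The two items of the Main Theorem give
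\[
\frac{\log2}{M^d}L^d+\mm(g)L^d-O(L^{d-1})\le\mm(g)L^d+O(L^{d-1}\log L),
\]
which is false for large~$L$.

\partn{Sufficiency} Replacing~$\cM$ by the submodule generated by the given finite set~$E$, we can assume that~$\cM$ is finitely generated. It then embeds in the finite direct sum of its localizations at its associated primes~\cite[\S3.1]{Eis95}.

The localization of~$R_d$ at~$0$ is a field, and its localization at a prime ideal~$gR_d$ is a discrete valuation ring. So each localization of~$\cM$ is a finite direct sum of cyclic modules over such a ring. After clearing denominators, we see that~$\cM$ embeds in a finite direct sum of modules of the form~$R_d$ or~$R_d/g^eR_d$, with~$g$ atoral. The module~$R_d$ has the gap property, because polynomials with disjoint supports cannot cancel. The others have it by Proposition~\ref{p:atoral}.
\end{proof}

\subsection{Proof of the corollaries}

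\begin{proof}[Proof of Corollary~\ref{c:dependent}]
For~$p$ in~$R_d$, the expectation of $\exp\bigl(2\pi\mathrm i\sum_np_n(x_n+\eta^H_n)\bigr)$ is
\[
\mathbf 1_{fR_d}(p)\prod_n\max\left\{0,1-\frac{|p_n|}{H+1}\right\}.
\]
The product is nonzero exactly when~$\|p\|_\infty\le H$. So the restrictions of~$x+\eta^H$ to disjoint sets~$A$ and~$B$ are independent if and only if
\[
\mathbf 1_{fR_d}(p+q)=\mathbf 1_{fR_d}(p)\,\mathbf 1_{fR_d}(q)
\]
for all~$p$ supported in~$A$ and~$q$ supported in~$B$ with coefficients of modulus at most~$H$. This identity fails exactly when~$f\mid p+q$ and~$f\nmid p$. The corollary therefore follows from Theorems~\ref{t:gap} and~\ref{t:log}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:boundary}]
Item~1 of the Main Theorem gives
\[
\Delta(L)\ge\frac{\kappa_d(f)}2L^{d-1}\log L-O(L^{d-1}).
\]
If~$f$ is toral, we can assume~$\kappa_d(f)>0$ by Lemma~\ref{l:kappa}, and the upper bound is item~2 of the Main Theorem.

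Suppose~$f$ is atoral, and let~$M$ be an integer given by the gap property for the bound~$2H$. Choose representatives of the classes counted by~$N(\Lambda_L,H)$. Given~$K\ge1$, place one representative in each of the~$K^d$ translates of~$\Lambda_L$ by the points of $(L+M)\Lambda_K$. By the gap property, different choices give incongruent sums. Therefore
\[
K^d\log N(\Lambda_L,H)\le\log N(\Lambda_{K(L+M)},H).
\]
Divide by~$K^d$ and let~$K\to+\infty$. Item~2 of the Main Theorem yields
\[
\log N(\Lambda_L,H)\le\mm(f)(L+M)^d,
\]
so~$\Delta(L)\le O(L^{d-1})$. Together with the lower bound above, this proves item~1.
\end{proof}

\end{document}
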